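\documentclass[12pt]{amsart}
\usepackage[margin=.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\Del}{\Delta}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Resolutions and Cohen-Macaulay arrangements]{Resolutions of deformed Newton sums and Cohen-Macaulay subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We resolve the algebra of deformed Newton sums by modules of symmetric polynomials, proving a conjecture of Brookner-Corwin-Etingof-Sam on its exceptional parameters. We then answer their question in full, by listing the partitions $\lambda$ for which the subspace arrangement $X_\lambda$, or its quotient by the symmetric group, is Cohen-Macaulay.
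\end{abstract}

\maketitle

\section{Introduction}

The orbit of a linear subspace under a finite group is easy to describe, but its coordinate ring seldom is. For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of $n$, let $X_\lambda\subseteq\CC^n$ be the set of points whose coordinates can be divided into blocks of sizes $\lambda_1,\dots,\lambda_\ell$, with equal coordinates in each block. Put $Y_\lambda=X_\lambda/S_n$. Using rational Cherednik algebras, Etingof-Gorsky-Losev \cite[Proposition 3.11]{EGL} proved that for $r\geq 1$
\begin{equation}\label{egl}
X_{(m^r,1^s)} \text{ is Cohen-Macaulay (CM)} \quad\iff\quad s<m \ \text{ or } \ m\leq 2.
\end{equation}
This led Brookner-Corwin-Etingof-Sam \cite[Question 1.1]{BCES} to ask for which $\lambda$ the varieties $X_\lambda$ and $Y_\lambda$ are CM. They decided many cases, some by computer, and left open infinite families with two or three distinct parts.

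For two distinct parts, $\CC[Y_\lambda]$ is the algebra $\Lambda_{r,s,a}$ of Sergeev-Veselov \cite{SV}, generated by the \emph{deformed Newton sums}
$$P_k=a(y_1^k+\cdots+y_r^k)+(z_1^k+\cdots+z_s^k), \qquad k\geq 1,$$
with $a$ the ratio of the parts. Call $a\in\CC^\times$ \emph{admissible} if $ia+j\neq 0$ for $1\leq i\leq r$ and $1\leq j\leq s$; this is the condition for finite generation. For fixed $r$ and $s$ the algebra is CM for all but finitely many $a$ by \cite[Theorem 4.4]{BCES}. That argument does not locate the exceptions, or even show that they are rational. A list of them is proposed in \cite[Conjecture 4.8]{BCES}.

Our approach resembles that of Griffeth-Norton \cite{GN}. They account for closed graded dimension formulas by means of resolutions by standard modules. They decide when the resolutions exist by integrality conditions on the eigenvalues of triangular operators, and they propose such resolutions as a tool for the commutative algebra of subspace arrangements. For general $a$ we have no Cherednik algebra of a symmetric group to work with, but there is a similar picture. The standard modules are replaced by modules $\Del^k$ of polynomials, the resolution extends to the right, and the relevant eigenvalues are the numbers $i-aj$. Write $(q)_k=(1-q)\cdots(1-q^k)$. Our first theorem is the following (see \ref{characters} for the proof):

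\begin{theorem}\label{main1}
Let $r,s\geq 1$ and let $a$ be admissible. Unless $a=\beta/\gamma$ for integers $1\leq\beta\leq s$ and $1\leq\gamma\leq r$, there is an exact sequence of graded $\Lambda_{r,s,a}$-modules
$$0\lra\Lambda_{r,s,a}\lra\Del^0\lra\Del^1\lra\cdots\lra\Del^{\min(r,s)}\lra 0$$
with $\Del^k$ CM of dimension $r+s-k$, and $\Lambda_{r,s,a}$ is CM with Hilbert series
\begin{equation}\label{series}
H_{r,s}(q)=\sum_{k=0}^{\min(r,s)}\frac{(-1)^kq^{k(k+1)/2}}{(q)_k(q)_{r-k}(q)_{s-k}}.
\end{equation}
Consequently Conjecture 4.8 of \cite{BCES} holds: $\Lambda_{r,s,a}$ fails to be CM precisely when $a$ is one of these fractions $\beta/\gamma$ and $a\notin\{1,2,1/2\}$.
\end{theorem}

The same complex also detects the degree in which exactness at $\Del^0$ fails. This is the information needed for partitions with three distinct parts, and it leads to the classification of the quotients (see \ref{quotients}):

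\begin{theorem}\label{main2}
The variety $Y_\lambda$ is CM if and only if one of the following holds. Here $r,s\geq1$, $b>c$, and $b/c=\beta/\gamma$ in lowest terms.
\begin{itemize}
\item[(a)] All parts of $\lambda$ are equal.
\item[(b)] $\lambda=(b^r,c^s)$, and $\beta>s$ or $\gamma>r$ or $b=2c$.
\item[(c)] $\lambda=(b+c,b^r,c^s)$, and $\beta>s+1$ or $\gamma>r+1$.
\end{itemize}
\end{theorem}

For the arrangements themselves the list is much shorter (see \ref{arrangements}):

\begin{theorem}\label{main3}
The arrangement $X_\lambda$ is CM if and only if one of the following holds.
\begin{itemize}
\item[(a)] $\lambda$ has at most two parts.
\item[(b)] $\lambda=(m^r,1^s)$ with $0\leq s<m$ or $m\leq 2$.
\item[(c)] $\lambda=(4,2^s)$.
\end{itemize}
\end{theorem}

The closest work after \cite{BCES} known to us is that of Etingof-Rains \cite{ER}. For generic parameters they prove the CM property for a $q,t$-analog of $\Lambda_{r,s,a}$, and for the family in Theorem \ref{main2}(c). The idea of treating that family as a divisor in $Y_{(b^{r+1},c^{s+1})}$ should be credited to them. We also claim no priority for special families of arrangements considered there, such as those of type $(2m,m^s)$. The point of the theorems above is that they cover every admissible parameter and every partition. We work over $\CC$, and none of our arguments needs a computer.

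\section{Resolutions}

\subsection{} This section constructs the complex in Theorem \ref{main1}, identifies it with the dual of a Koszul complex, and determines where it is exact. The duality is the functional realization of Feigin-Stoyanovsky \cite{FS}. The test for exactness is the usual one for symmetric powers of a map of free modules (compare \cite{Wey}). We write $\Lambda=\Lambda_{r,s,a}$, with $a\neq0$.

We will use the following fact \cite[Proposition 2.6]{BCES}. If no non-empty subset of the numbers $\lambda_1,\dots,\lambda_\ell$ has sum zero, then $\CC[y_1,\dots,y_\ell]$ is a finite module over the algebra generated by the sums $\sum_i\lambda_iy_i^k$ for $1\leq k\leq\ell$.

\subsection{Standard objects}\label{standard} For $0\leq k\leq\min(r,s)$, let $\Del^k$ be the space of polynomials
$$g(w_1,\dots,w_k;\,y_1,\dots,y_{r-k};\,z_1,\dots,z_{s-k})$$
that are alternating in the $w$'s, divisible by $w_1\cdots w_k$, symmetric in the $y$'s, and symmetric in the $z$'s. Its Hilbert series is $q^{k(k+1)/2}/(q)_k(q)_{r-k}(q)_{s-k}$. An element of $\Lambda$ acts on $\Del^k$ through its specialization at $y_{r-k+t}=z_{s-k+t}=w_t$ for $1\leq t\leq k$.

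Up to a shift of degree, $\Del^k$ is a direct summand of a polynomial ring in $r+s-k$ variables. If $a$ is admissible, this ring is finite over $\Lambda$. So $\Del^k$ is then a CM $\Lambda$-module of dimension $r+s-k$.

Define $d:\Del^k\to\Del^{k+1}$ by
$$(dg)(w_0,\dots,w_k;y_1,\dots;z_1,\dots)=\sum_{t=0}^k(-1)^t\Big[(y\partial_y-az\partial_z)\,g(w_0,\dots,\widehat{w_t},\dots,w_k;y,y_1,\dots;z,z_1,\dots)\Big]_{y=z=w_t}.$$
Since $(y\partial_y-az\partial_z)(ay^m+z^m)$ vanishes at $y=z$, the map $d$ is $\Lambda$-linear. Its kernel on $\Del^0$ is the algebra of \emph{quasi-invariants} of \cite{SV},
$$Q=Q_{r,s,a}=\{g\in\Del^0 \ | \ \partial_{y_i}g=a\,\partial_{z_j}g \ \text{on}\ y_i=z_j \ \text{for all}\ i,j\},$$
and $\Lambda\subseteq Q$. Exchanging the $y$'s and the $z$'s identifies the pair $\Lambda\subseteq Q$ for $(r,s,a)$ with the pair for $(s,r,1/a)$.

\subsection{The dual complex} Let $T=\CC[e_0,e_1,\dots,f_0,f_1,\dots]$, with $\deg e_i=(1,0,i)$ and $\deg f_i=(0,1,i)$. We call the three components the \emph{$e$-degree}, the \emph{$f$-degree} and the \emph{weight}. Put $e(w)=\sum e_iw^i$ and $f(w)=\sum f_iw^i$, and
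$$W(w)=w\big(e'(w)f(w)-a\,e(w)f'(w)\big)=\sum_{m\geq1}W_mw^m,\qquad W_m=\sum_{i+j=m}(i-aj)\,e_if_j.$$
Let $K_\bullet$ be the Koszul complex of $W_1,W_2,\dots$ over $T$. Its exterior generators $\xi_m$ have degree $(1,1,m)$, and $\partial\xi_m=W_m$. Put $D=H_0(K)=T/(W_1,W_2,\dots)$. All trigraded pieces are finite dimensional. A subscript $r,s$ denotes the part of $e$-degree $r$ and $f$-degree $s$.

\begin{lemma}\label{dual}
The sequence $(\Del^\bullet,d)$ is the graded dual of the complex $(K_\bullet)_{r,s}$, so $Q$ is dual to $D_{r,s}$. The annihilator of $\Lambda$ in $D_{r,s}$ consists of the elements killed by a power of $f_0$.
\end{lemma}
\begin{proof}
Put $\xi(w)=\sum_{m\geq 1}\xi_mw^m$. Send a functional $\phi$ on $(K_k)_{r,s}$ to the polynomial
$$\phi\big(\xi(w_1)\cdots\xi(w_k)\,e(y_1)\cdots e(y_{r-k})\,f(z_1)\cdots f(z_{s-k})\big).$$
This identifies the graded dual of $(K_k)_{r,s}$ with $\Del^k$. As $W(w)$ is the value of $(y\partial_y-az\partial_z)e(y)f(z)$ at $y=z=w$, the transpose of $\partial$ is $d$.

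Now define a ring homomorphism $\sigma:T\to\CC[u,v,t_1,t_2,\dots]$ by
$$e(w)\mapsto u\exp\Big(a\sum t_kw^k\Big),\qquad f(w)\mapsto v\exp\Big(\sum t_kw^k\Big).$$
It kills $W(w)$, and it sends $\prod e(y_i)\prod f(z_j)$ to $u^rv^s\exp(\sum t_kP_k)$. The coefficients of this series are non-zero multiples of the monomials in the $P_k$. So the annihilator of $\Lambda$ is the kernel of $\sigma$ on $D_{r,s}$.

After inverting $f_0$, the relation $W_m=me_mf_0+\cdots$ can be solved for $e_m$. Hence $D[f_0^{-1}]=\CC[e_0,f_0^{\pm1},f_1,f_2,\dots]$. On this ring $\sigma$ is injective, because $e_0\mapsto u$, $f_0\mapsto v$, and $f_j/f_0$ maps to $t_j$ plus a polynomial in $t_1,\dots,t_{j-1}$. The last assertion follows.
\end{proof}

\subsection{Exactness} The acyclicity lemma \cite[Lemme 1.8]{PS} implies the following. Let $0\to F_m\to\cdots\to F_0$ be a complex of finite free modules over a regular local ring of dimension at least $m$. If its homology in positive degrees has finite length, then that homology is zero.

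\begin{lemma}\label{exact}
\begin{itemize}
\item[(a)] For every $a\neq0$ we have $H_k(K)=0$ for all $k>0$.
\item[(b)] If none of $a,2a,\dots,ra$ is a positive integer, then $f_0$ acts injectively on the part of $D$ of $e$-degree $r$.
\end{itemize}
\end{lemma}
\begin{proof}
In view of the sequence $0\to K\to K\to K/f_0K\to0$, part (b) will follow if $K/f_0K$ has no homology in positive degrees in $e$-degree $r$. We treat $K$ and $K/f_0K$ together.

Fix $M$. In weights at most $M$, nothing changes if we discard the $e_i$, $f_i$ and $\xi_i$ with $i>M$. Having done so, let $R$ be $\CC[f_0,\dots,f_M]$ in case (a), and its quotient by $f_0$ in case (b). The part of our complex of $e$-degree $r$ is a complex $F_\bullet$ of finite free $R$-modules. It is built from the $R$-linear map
$$\varphi:\bigoplus_{m=1}^MR\,\xi_m\lra\bigoplus_{i=0}^MR\,e_i,\qquad \xi_m\mapsto\sum_{i=0}^m\big(i-a(m-i)\big)f_{m-i}\,e_i .$$

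Suppose $F_\bullet$ has homology in positive degrees, and let $\pp$ be a minimal prime of the support of this homology. Let $\kappa$ be the dimension of the kernel of $\varphi$ over the residue field of $\pp$. Over $R_\pp$, after a change of bases, $M-\kappa$ of the linear forms $\varphi(\xi_m)$ are variables, and we may factor them out. So $(F_\bullet)_\pp$ is quasi-isomorphic to a complex of free modules of length at most $\min(r,\kappa)$. The acyclicity lemma gives a contradiction once we show that
\begin{equation}\label{height}
\min(r,\kappa)\leq\operatorname{ht}\pp .
\end{equation}

Let $j$ be the least index with $f_j\notin\pp$, and put $j=M+1$ if there is none. If $j=M+1$ then $\kappa=M=j-1$. Otherwise the matrix of $\varphi$ is triangular modulo $\pp$: the coefficient of $e_i$ in $\varphi(\xi_m)$ vanishes for $m<i+j$, and for $m=i+j$ it is
$$(i-aj)f_j .$$
If $j=0$, the diagonal entries with $1\leq i\leq M$ are non-zero, so $\kappa=0$. If $1\leq j\leq M$, there are $M-j+1$ diagonal entries. At most one of them vanishes, and none does unless $aj$ is a positive integer. Thus $\kappa\leq j$ in all cases, and for $j\geq1$ we have $\kappa\leq j-1$ unless $aj$ is a positive integer.

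In case (a), $\operatorname{ht}\pp\geq j\geq\kappa$. In case (b), $j\geq1$ and $\operatorname{ht}\pp\geq j-1$. If $\kappa>j-1$ then $aj$ is a positive integer, so $r\leq j-1$ by hypothesis. This proves \eqref{height}.
\end{proof}

\subsection{Singular vectors} When the hypothesis of Lemma \ref{exact}(b) first fails, the vanishing diagonal entry produces a vector killed by $f_0$. We will need to know its degree.

\begin{lemma}\label{singular}
Let $a=\beta/\gamma$ with $\beta$ and $\gamma$ positive integers.
\begin{itemize}
\item[(a)] If $r=\gamma$ and $s\geq\beta$, then $Q\neq\Lambda$ in degree $\gamma s+\beta+\gamma$.
\item[(b)] If $s=\beta$ and $r\geq\gamma$, then $Q\neq\Lambda$ in degree $\beta r+\beta+\gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
By the symmetry in \ref{standard} it suffices to prove (a). Let $\pp=(f_0,\dots,f_{\gamma-1})\subseteq T$. Modulo $\pp$ we have $f(w)=f_\gamma w^\gamma h(w)$, where $h(w)=1+\sum_{i\geq1}(f_{\gamma+i}/f_\gamma)w^i$. So $W_1,\dots,W_{\gamma-1}$ vanish modulo $\pp$. Moreover, since $a\gamma=\beta$,
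$$W(w)\,h(w)^{-a-1}=f_\gamma\,w^{\beta+\gamma+1}\,\frac{d}{dw}\Big(e(w)\,w^{-\beta}h(w)^{-a}\Big).$$
A derivative has no residue, so the coefficient of $w^{\beta+\gamma}$ on the left is zero.

For $0\leq k\leq\beta$, let $c_k$ be the coefficient of $w^k$ in $f_\gamma^\beta h(w)^{-a-1}$. It is a polynomial of degree $(0,\beta,\beta\gamma+k)$, and $c_0=f_\gamma^\beta$. We have shown that
$$\zeta=f_\gamma^{s-\beta}\;\xi_1\cdots\xi_{\gamma-1}\sum_{k=0}^\beta c_k\,\xi_{\beta+\gamma-k}$$
is a non-zero cycle in $K_\gamma/\pp K_\gamma$. It is not a boundary, since it has $e$-degree $\gamma$ and $K_{\gamma+1}$ is zero in that $e$-degree. Its full degree is
$$\Big(\gamma,\ s+\gamma,\ \gamma s+\beta+\gamma+\tbinom{\gamma}{2}\Big).$$

By Lemma \ref{exact}(a), $H_\gamma(K/\pp K)=\Tor_\gamma^T(D,T/\pp)$. Computing this group from the Koszul complex of $f_0,\dots,f_{\gamma-1}$ instead, we obtain the submodule of $D$ killed by $\pp$, with degrees raised by $(0,\gamma,\binom{\gamma}{2})$. Hence $D$ contains a non-zero element of degree $(\gamma,s,\gamma s+\beta+\gamma)$ killed by $f_0$. Now apply Lemma \ref{dual}.
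\end{proof}

\subsection{Resolutions and Hilbert series}\label{characters}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemmas \ref{dual} and \ref{exact}(a), the sequence $0\to Q\to\Del^0\to\Del^1\to\cdots$ is exact. Suppose $a$ is not one of the excluded fractions. Then either $a$ is not a positive rational number, or $a=\beta/\gamma$ in lowest terms with $\gamma>r$ or $\beta>s$. Replacing $(r,s,a)$ by $(s,r,1/a)$ if necessary, we may apply Lemma \ref{exact}(b). Lemma \ref{dual} then gives
\begin{equation}\label{equal}
Q=\Lambda .
\end{equation}
Taking the Euler characteristic yields \eqref{series}. Since $\Del^k$ has depth $r+s-k$, the depth lemma and descending induction on $k$ show that the kernel of $d$ on $\Del^k$ has depth at least $r+s-k$. For $k=0$ this says that $\Lambda$ is CM.

The excluded fractions were already understood. For $a=1$ the algebra is a ring of symmetric polynomials. For $a=2$ and $a=1/2$ it is CM by \eqref{egl}. For the other excluded fractions it is not CM, by \cite[Proposition 4.7]{BCES}.
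\end{proof}

\section{Local structure of the arrangements}

\subsection{Coordinate rings} Let $y_i$ be the common value of the coordinates in the block of size $\lambda_i$. The ring $A_\lambda=\CC[Y_\lambda]$ is the subalgebra of $\CC[y_1,\dots,y_\ell]$ generated by the sums $\sum_i\lambda_iy_i^k$. Its normalization $N_\lambda$ consists of the polynomials invariant under the permutations that preserve $\lambda$ (see Section 2 of \cite{BCES}). A superscript $0$ denotes translation-invariant elements. Thus $A_\lambda$ is a polynomial ring in one variable over $A^0_\lambda$.

For $B\subseteq\{1,\dots,n\}$, write $\mu_B$ for the mean of the $x_i$ with $i\in B$, and put $p_k(B)=\sum_{i\in B}(x_i-\mu_B)^k$. When $B$ is the whole set we write $p_k$. The algebra $A^0_\lambda$ is generated by $p_2,p_3,\dots$.

\subsection{Formal neighborhoods} Let $x\in X_\lambda$, and let $B_1,\dots,B_t$ be the level sets of $i\mapsto x_i$. Near $x$, the arrangement is the union of the products $X_{\lambda^1}\times\cdots\times X_{\lambda^t}$, taken over the ways of distributing the parts of $\lambda$ among partitions $\lambda^i$ of $|B_i|$. Let $O_x$ be the graded algebra of functions on this union generated by the $p_k(B_i)$. The completed local ring of $Y_\lambda$ at the image of $x$ is the completion of $\CC[\mu_{B_1},\dots,\mu_{B_t}]\otimes O_x$. In particular $O_x$ is CM if $Y_\lambda$ is.

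The next lemma is \cite[Proposition 3.1]{BCES}.

\begin{lemma}\label{delete}
Let $\lambda'$ be obtained from $\lambda$ by deleting a part $m$ that is not a sum of two or more of the other parts. If $X_\lambda$ is CM then so is $X_{\lambda'}$, and likewise for $Y_\lambda$ and $Y_{\lambda'}$.
\end{lemma}
\begin{proof}
At a point with level sets of sizes $m$ and $n-m$ there is only one distribution.
\end{proof}

Thus a part may always be deleted if at most one part is strictly smaller. Suppose the distinct parts of $\lambda$ are $v_1>v_2>\cdots$, with $v_1$ occurring $t$ times, and let $h\geq3$ be such that $v_h$ exists. Deleting from the bottom upwards, we can pass
\begin{equation}\label{reduce}
\text{from}\quad\lambda\quad\text{to}\quad(v_1^t,v_2,v_h).
\end{equation}

\subsection{Regularity in codimension one} On a CM variety, a function that is regular outside a closed set of codimension two is regular everywhere. The following two lemmas supply such functions.

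\begin{lemma}\label{codim one}
Suppose $Y_\lambda$ is CM, and let $g\in N_\lambda$ satisfy:
\begin{itemize}
\item[(a)] $\lambda_j\,\partial_{y_i}g=\lambda_i\,\partial_{y_j}g$ on $y_i=y_j$, for all $i\neq j$;
\item[(b)] if $i\neq j$ and $\lambda_i+\lambda_j=\lambda_k$, then the restriction of $g$ to $y_i=y_j$ is unchanged when this common value is exchanged with $y_k$.
\end{itemize}
Then $g\in A_\lambda$.
\end{lemma}
\begin{proof}
At points with $\ell$ level sets $Y_\lambda$ is smooth. So it suffices to check that $g$ is regular at each point with $\ell-1$ level sets. The sizes of these sets arise from $\lambda$ by merging two parts $\lambda_i,\lambda_j$. The sums of the squares and of the cubes of the sizes determine $\lambda_i\lambda_j$ and $\lambda_i+\lambda_j$, and hence the values of the two parts. Therefore the branches at our point are indexed by the level sets $B$ of size $\lambda_i+\lambda_j$, according to which one is split.

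On the branch indexed by $B$, use as coordinates the means $\mu$ of the level sets and $\epsilon=y_i-y_j$. There $p_k(B)=c_k\epsilon^k$, with $c_2\neq0$, and with $c_3\neq0$ if $\lambda_i\neq\lambda_j$. On the other branches $p_k(B)=0$. So the completed local ring consists of the tuples $(g_B(\mu,\epsilon))_B$ such that
\begin{itemize}
\item $g_B$ has no term linear in $\epsilon$, and is even in $\epsilon$ if $\lambda_i=\lambda_j$;
\item $g_B(\mu,0)$ is independent of $B$.
\end{itemize}
For the expansions of $g$, the first condition follows from (a) and the invariance of $g$. The second follows from (b).
\end{proof}

\begin{lemma}\label{multiplier}
Let $\lambda$ have three parts, and let $u=\sum\alpha_ky_k$ with $\alpha_k=\alpha_l$ whenever $\lambda_k=\lambda_l$. Regard $u$ as a function on each component of $X_\lambda$. Let $x\in X_\lambda$ have exactly two level sets, and let $i$ and $j$ lie in the same one. Then $u^m(x_i-x_j)$ is regular at $x$ for all $m\geq0$.
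\end{lemma}
\begin{proof}
Let the level sets be $B\ni i,j$ and $B'$. Consider the components through $x$ on which $x_i-x_j$ is not identically zero. Each has $B'$ as a block, and splits $B$ into two blocks separating $i$ from $j$. The sizes $\lambda_k,\lambda_l$ of these two blocks are the same for all such components.

If $\lambda_k=\lambda_l$, then on these components $u$ is a fixed combination of $\mu_B$ and $\mu_{B'}$. If $\lambda_k\neq\lambda_l$, it is a fixed combination of $\mu_B$, $\mu_{B'}$ and $x_i+x_j=y_k+y_l$. In both cases there is a linear form $L$ on $\CC^n$ with $u^m(x_i-x_j)=L^m(x_i-x_j)$ on every component through $x$.
\end{proof}

\section{The classification}

\subsection{Partitions of the form $(b+c,b^r,c^s)$}

\begin{lemma}\label{divisor}
Let $\lambda=(b+c,b^r,c^s)$ with $r,s\geq1$, $b>c$, and $b/c=\beta/\gamma$ in lowest terms. Then $Y_\lambda$ is CM if and only if $\beta>s+1$ or $\gamma>r+1$.
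\end{lemma}
\begin{proof}
Put $a=b/c$, and let $\Lambda\subseteq Q\subseteq\Del^0$ be formed for $(r+1,s+1,a)$. Write $\bar g$ for the restriction of $g\in Q$ to $y_{r+1}=z_{s+1}$. Restriction maps $\Lambda$ onto $A_\lambda$.

Let $\rho=\prod_{i,j}(y_i-z_j)$. If $\bar g=0$, then both $\partial_{y_{r+1}}+\partial_{z_{s+1}}$ and $\partial_{y_{r+1}}-a\partial_{z_{s+1}}$ kill $g$ along this hyperplane. So $g$ vanishes there to second order, and by symmetry $\rho^2$ divides $g$. Thus the kernel of restriction on $Q$ is $\rho^2\Del^0$.

If $\beta>s+1$ or $\gamma>r+1$, then \eqref{equal} gives an exact sequence
\begin{equation}\label{restriction}
0\lra\rho^2\Del^0\lra\Lambda\lra A_\lambda\lra0 .
\end{equation}
Its first two terms have depth $r+s+2$. So $A_\lambda$ has depth at least $r+s+1$, which is its dimension.

Now suppose $\beta\leq s+1$ and $\gamma\leq r+1$. By Lemma \ref{delete} we may delete parts $c$ until $s=\beta-1$. Then $b$ is not a sum of other parts, so we may delete parts $b$ until $r+1=\max(2,\gamma)$. By Lemma \ref{singular}(b) there is a homogeneous $g\in Q\setminus\Lambda$ of degree
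$$\beta(r+1)+\beta+\gamma<2\beta(r+1)=\deg\rho^2 .$$
Restriction is injective in this degree, so $\bar g\notin A_\lambda$.

We check that $\bar g$ satisfies the hypotheses of Lemma \ref{codim one}. Give the $y$'s the mass $b$ and the $z$'s the mass $c$. Wherever two variables coincide, the corresponding derivatives of $g$, divided by the masses, agree. This holds by symmetry for variables of the same kind, and by quasi-invariance otherwise. The derivative of $\bar g$ in the merged variable, divided by $b+c$, is the common value of these quotients for $y_{r+1}$ and $z_{s+1}$. This gives (a).

For (b), the only relation $\lambda_i+\lambda_j=\lambda_k$ is the one expressing the part $b+c$. Indeed, $b=2c$ forces $s=1$. The required invariance is then the symmetry of $g$ under exchanging the pairs $(y_i,z_j)$ and $(y_{r+1},z_{s+1})$. Hence $Y_\lambda$ is not CM.
\end{proof}

\subsection{Repeated largest part}

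\begin{lemma}\label{repeated}
If $\lambda=(m^t,b,c)$ with $m=b+c$, $b>c$ and $t\geq2$, then $Y_\lambda$ is not CM.
\end{lemma}
\begin{proof}
First let $t=2$, and suppose $A=A^0_\lambda$ is CM. Both $A$ and $N=N^0_\lambda$ are then free over $\CC[p_2,p_3,p_4]$, of the same rank. Let $h_A(q)$ and $h_N(q)$ be the Hilbert series of their generators. Since $N$ is a polynomial ring on generators of degrees $1,1,2$,
$$h_N(q)=(1+q+q^2)(1+q+q^2+q^3),\qquad h_N(1)=12,\qquad h_N'(1)=30 .$$

By Lemma \ref{codim one}, $A$ contains the common kernel of four graded linear maps on $N$. Three come from condition (a), for the pairs of parts $(m,b)$, $(m,c)$ and $(b,c)$. The fourth comes from condition (b). It restricts a function to $y_3=y_4$, where it is an $S_2$-invariant function of three variables, and takes its class modulo $S_3$-invariants. The targets of the four maps have Hilbert series
$$\frac{q}{(1-q)^2},\qquad\frac{q}{(1-q)^2},\qquad\frac{q}{(1-q)(1-q^2)},\qquad\frac{1}{(1-q)(1-q^2)}-\frac{1}{(1-q^2)(1-q^3)} .$$
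Their sum bounds the Hilbert series of $N/A$ coefficientwise. Multiplying by $(1-q)^2$ and letting $q\to1^-$, we obtain
$$\frac{h_A'(1)-30}{24}\leq1+1+\frac12+\frac13,\qquad\text{that is,}\qquad h_A'(1)\leq98 .$$
On the other hand, $A/(p_2,p_3,p_4)$ has a basis of twelve monomials in $p_5,p_6,\dots$. The twelve smallest degrees of such monomials are
$$0,\ 5,\ 6,\ 7,\ 8,\ 9,\ 10,\ 10,\ 11,\ 11,\ 12,\ 12 .$$
So $h'_A(1)\geq101$, a contradiction.

Now let $t>2$, and continue to write $A=A^0_{(m,m,b,c)}$. Take a point $x$ with one level set $B$ of size $3m$ and $t-2$ level sets $B_i$ of size $m$. In any distribution the parts $b$ and $c$ go to the same level set, which is either $B$ or one of the $B_i$. The functions $p_k(B)$ generate a copy of $A$, because $X_{(m,m,m)}\subseteq X_{(m,m,b,c)}$. The functions $p_k(B_i)$ vanish except on the branch that splits $B_i$. Writing $p_k$ for $p_k(B)$, we get
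$$O_x=A\oplus\af,\qquad\af=\bigoplus_i\epsilon_i^2\,\CC[p_2,p_3,\epsilon_i].$$
Here $\af$ is an ideal, on which $A$ acts through its quotient $A^0_{(m,m,m)}=\CC[p_2,p_3]$.

Suppose $O_x$ is CM. It has dimension $3$, and $O_x/(p_2,p_3)$ has dimension $1$. So $p_2,p_3$ is a regular sequence on $O_x$, hence on $A$, and $O_x/(p_2,p_3)$ has zero socle. A homogeneous socle element of the one-dimensional ring $A/(p_2,p_3)$ has positive degree. It therefore kills $\af/(p_2,p_3)\af$, and lies in the socle of $O_x/(p_2,p_3)$. So $A/(p_2,p_3)$ has zero socle and $A$ is CM, contrary to the case $t=2$.
\end{proof}

\subsection{The quotients}\label{quotients}

\begin{proof}[Proof of Theorem \ref{main2}]
If all parts are equal then $A_\lambda$ is a polynomial ring. If $\lambda=(b^r,c^s)$ then $A_\lambda=\Lambda_{r,s,b/c}$, and Theorem \ref{main1} applies. So assume $\lambda$ has at least three distinct parts $v_1>v_2>v_3>\cdots$.

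Suppose $v_1\neq v_2+v_h$ for some $h\geq3$. This case is in \cite{BCES}, but there is a short argument. By \eqref{reduce} and Lemma \ref{delete} we may assume $\lambda=(v_1,v_2,v_h)$. The translation-invariant quintics in three variables form a space of dimension $6$. Condition (a) of Lemma \ref{codim one} imposes three linear equations on them, and condition (b) is vacuous. But the degree $5$ part of $A^0_\lambda$ is spanned by $p_2p_3$ and $p_5$. So $Y_\lambda$ is not CM.

In the remaining case $\lambda=((b+c)^t,b^r,c^s)$. If $t=1$, use Lemma \ref{divisor}. If $t\geq2$, use \eqref{reduce} and Lemma \ref{repeated}.
\end{proof}

\subsection{Arrangements of three blocks} The obstructions for $X_\lambda$ are found among the multiples of Specht polynomials, one or two degrees above the Specht polynomials themselves.

\begin{lemma}\label{three}
The arrangement $X_\lambda$ is not CM in either of the following cases:
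\begin{itemize}
\item[(a)] $\lambda$ has three parts, all distinct;
\item[(b)] the parts of $\lambda$ are $m,b,b$ in some order, where $m,b\geq2$, $m\neq b$ and $(m,b)\neq(4,2)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $X$ be the intersection of $X_\lambda$ with the hyperplane $\sum x_i=0$. It is a union of planes, and $X_\lambda\cong X\times\CC$. Points with three level sets are smooth. If $X$ is CM, then a homogeneous function that is regular at all points with two level sets is the restriction of a homogeneous polynomial. We assume this and derive a contradiction.

(a) Let $F=(x_1-x_2)(x_1-x_3)(x_2-x_3)$, and let $u$ be any linear form in $y_1,y_2,y_3$. By Lemma \ref{multiplier}, $uF$ is the restriction of a quartic. After averaging, we may take this quartic to be alternating in $x_1,x_2,x_3$ and symmetric in the other variables. On $X$ it is then a multiple of $(x_1+x_2+x_3)F$. Restrict to a component on which $1,2,3$ lie in different blocks. We find that every linear form on this plane is a multiple of $y_1+y_2+y_3$, which is absurd.

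(b) Let $y_0$ be the value on the block of size $m$, and let $y_1,y_2$ be the values on the other two blocks. Thus $my_0+b(y_1+y_2)=0$. Since $n\geq2b+2$, we may form
$$F=\prod_{t=1}^{b+1}(x_{2t-1}-x_{2t}),\qquad\tau=x_1+\cdots+x_{2b+2}.$$
Put $k=1$ if $m\neq2b$, and $k=2$ if $m=2b$.

We claim that $y_0^kF$ is regular away from the origin. At a point with level sets of sizes $m+b$ and $b$, one of the $b+1$ pairs $\{2t-1,2t\}$ lies within a level set, so Lemma \ref{multiplier} applies. Now consider a point with level sets $B$ and $B'$ of sizes $m$ and $2b$. If $m\neq2b$, then $y_0=\mu_B$ on every component through the point. If $m=2b$, then $y_0$ is $\mu_B$ or $\mu_{B'}=-\mu_B$, so $y_0^2=\mu_B^2$. This proves the claim.

Average over $(S_2\wr S_{b+1})\times S_{n-2b-2}$, against the character by which this group acts on $F$. We obtain $y_0^kF=GF$ on $X$, where $G$ is an invariant polynomial of degree $k$. Hence $G=y_0^k$ on every component where $F\neq0$.

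For $1\leq j<\min(m,b+1)$ there is such a component $E_j$, on which $j$ of the pairs take the values $\{y_0,y_1\}$, one takes the values $\{y_0,y_2\}$, and $b-j$ take the values $\{y_1,y_2\}$. On $E_j$ we have
$$\tau=(2-m)y_0+(j-1)(y_0-y_2).$$

If $k=1$, then $G$ is a multiple of $\tau$ on $X$. For $m=2$, $\tau$ vanishes on $E_1$. For $m\geq3$, $\tau$ is not proportional to $y_0$ on $E_2$. Either way we have a contradiction.

If $k=2$, then $b\geq3$, so $E_1$, $E_2$ and $E_3$ all exist. On $X$ we can write
$$G=\alpha\tau^2+\alpha'p_2+\sum_{t=1}^{b+1}\theta(x_{2t-1},x_{2t}),\qquad\theta(v,w)=\delta(v^2+w^2)+\delta'vw .$$
As a quadratic form in the $y$'s, the restriction of $G$ to $E_j$ is independent of $j$. Its second difference in $j$ is $2\alpha(y_0-y_2)^2$, so $\alpha=0$. Its first difference is then
$$\theta(y_0,y_1)-\theta(y_2,y_1)=(y_0-y_2)\big(\delta(y_0+y_2)+\delta'y_1\big).$$
Since $y_0+y_2=-y_0-y_1$, this forces $\delta=\delta'=0$. Thus $y_0^2=\alpha'p_2$ on $E_1$. This is impossible, because $p_2$ has rank two there.
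\end{proof}

\subsection{The family $(4,2^s)$} The case $s=2$ of the next lemma was found by computer in \cite[Proposition 5.1]{BCES}.

\begin{lemma}\label{four}
For all $s\geq0$ the arrangement $X_{(4,2^s)}$ is CM.
\end{lemma}
\begin{proof}
Put $m=s+2$ and $X=X_{(2^m)}$. By \eqref{egl}, $X$ is CM of dimension $m$. Its components $E_M$ are indexed by the perfect matchings $M$ of $\{1,\dots,2m\}$, and $\CC[X]\subseteq\bigoplus_M\CC[E_M]$. The subvariety $X_{(4,2^s)}$ meets $E_M$ in the zero set of $V=\prod_{i<j}(y_i-y_j)$. So its ideal in $\CC[X]$ is
$$I=\CC[X]\cap\bigoplus_MV\,\CC[E_M].$$

Consider the polynomial
$$D_M=\det\left(\frac{x_i^k-x_j^k}{x_i-x_j}\right)_{\{i,j\}\in M,\ 1\leq k\leq m}.$$
On $E_M$ it equals $\pm m!\,V$. If $M'\neq M$, then $M\cup M'$ contains an alternating cycle of length at least four. Write its edges in $M$, in cyclic order, as $\{i_t,j_t\}$, so that $x_{j_t}=x_{i_{t+1}}$ on $E_{M'}$. The corresponding rows, multiplied by $x_{i_t}-x_{j_t}$, sum to zero on $E_{M'}$. These multipliers are not identically zero there, so $D_M$ vanishes on $E_{M'}$.

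The multiples of $D_M$ therefore fill the summand $V\,\CC[E_M]$, and $I=\bigoplus_MV\,\CC[E_M]$. This module has depth $m$. Hence $\CC[X]/I$ has depth at least $m-1$, which is its dimension.
\end{proof}

\subsection{The arrangements}\label{arrangements}

\begin{proof}[Proof of Theorem \ref{main3}]
If $\lambda$ has at most two parts, then $X_\lambda$ is a line or the product of a line and a reduced curve, so it is CM. Partitions of the form $(m^r,1^s)$ are decided by \eqref{egl}, and $(4,2^s)$ by Lemma \ref{four}. Let $\lambda$ be any other partition. By Lemma \ref{delete}, it suffices to reduce $\lambda$ by deletions to a partition in Lemma \ref{three}.

Suppose $\lambda=(b^r,c^s)$ with $b>c\geq2$ and $r+s\geq3$. If $r\geq2$, delete all but one $c$, and then all but two of the parts $b$, reaching $(b,b,c)$. If $r=1$, delete all but two of the parts $c$, reaching $(b,c,c)$. This is not $(4,2,2)$, since $\lambda\neq(4,2^s)$.

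Otherwise $\lambda$ has at least three distinct parts, and \eqref{reduce} leads to $(v_1^t,v_2,v_3)$. If $t=1$ we are in case (a) of Lemma \ref{three}. If $t\geq2$, delete $v_3$ and then all but two of the parts $v_1$. We reach $(v_1,v_1,v_2)$ with $v_2\geq2$, which is in case (b).
\end{proof}

\section{Examples}

\subsection{One variable $z$} For $s=1$ the resolution has two terms, and \eqref{series} reads
$$H_{r,1}(q)=\frac{1}{(q)_r(1-q)}-\frac{q}{(q)_{r-1}(1-q)}=\frac{1}{(q)_r}\left(1+\frac{q^{r+1}}{1-q}\right).$$
This is the series found for generic $a$ in \cite{SV}. It is valid for all admissible $a$ other than $1,1/2,\dots,1/r$.

\subsection{Three distinct parts} By \eqref{restriction}, the CM rings in Theorem \ref{main2}(c) have Hilbert series
$$H_{r+1,s+1}(q)-\frac{q^{2(r+1)(s+1)}}{(q)_{r+1}(q)_{s+1}} .$$
For $\lambda=(b+c,b,c)$ with $b\neq2c$ this equals $(1+q^4+q^5+q^6+q^7+q^8)/(q)_3$. For $b=2c$, Lemma \ref{singular} gives an obstruction in degree $7$. It can be seen directly for $\lambda=(3,2,1)$: there are only six coordinates, so $p_7$ is a polynomial in the lower power sums.

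\subsection{Scaling} The variety $Y_\lambda$ is unchanged when all parts are multiplied by the same integer, but the CM property of $X_\lambda$ is not. The arrangements of types $(2,1,1)$, $(4,2,2)$ and $(6,3,3)$ have isomorphic CM quotients. The first two are CM, and the third is not.

\subsection{A hidden obstruction} In $\lambda=(5,3,2,2)$, the only equality between sums of disjoint non-empty sets of parts is $5=3+2$, just as for $(b+c,b,c,c)$ with generic $b/c$. The branches of $Y_\lambda$ thus give no sign of exceptional behavior. Nevertheless $Y_\lambda$ is not CM. Lemma \ref{singular} provides an element of $Q_{2,3,3/2}$ of degree $11$ outside $\Lambda_{2,3,3/2}$, and $\rho^2$ has degree $12$, so this element remains outside $A_\lambda$ after restriction.

\begin{thebibliography}{BCES}

\bibitem[BCES]{BCES} A. Brookner, D. Corwin, P. Etingof, and S. V Sam, \emph{On Cohen-Macaulayness of $S_n$-invariant subspace arrangements}, Int. Math. Res. Not. (2016). Numbering follows arXiv:1410.5096.

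\bibitem[EGL]{EGL} P. Etingof, E. Gorsky, and I. Losev, \emph{Representations of rational Cherednik algebras with minimal support and torus knots}, Adv. Math. 277 (2015).

\bibitem[ER]{ER} P. Etingof and E. Rains, \emph{On Cohen-Macaulayness of algebras generated by generalized power sums}, with an appendix by M. Feigin, Comm. Math. Phys. 347 (2016).

\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, \emph{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. 28 (1994).

\bibitem[GN]{GN} S. Griffeth and E. Norton, \emph{Character formulas and Bernstein-Gelfand-Gelfand resolutions for Cherednik algebra modules}, arXiv preprint (2015).

\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973).

\bibitem[SV]{SV} A. N. Sergeev and A. P. Veselov, \emph{Deformed quantum Calogero-Moser problems and Lie superalgebras}, Comm. Math. Phys. 245 (2004).

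\bibitem[Wey]{Wey} J. Weyman, \emph{Resolutions of the exterior and symmetric powers of a module}, J. Algebra 58 (1979).

\end{thebibliography}

\end{document}
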